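\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\op}{\operatorname}
\newcommand{\ab}[1][g]{\calA_{#1}}
\newcommand{\Sat}[1][g]{{\calA_{#1}^{\op{Sat}}}}
\newcommand{\Vor}[1][g]{{\calA_{#1}^{\op{Vor}}}}
\newcommand{\Perf}[1][g]{{\calA_{#1}^{\op{Perf}}}}
\newcommand{\Centr}[1][g]{{\calA_{#1}^{\op{Centr}}}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\tr}{\op{tr}}
\newcommand{\vol}{\op{vol}}
\newcommand{\rank}{\op{rank}}
\newcommand{\topd}{{\op{top}}}
\newcommand{\rc}{{\op{rc}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
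\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Boundary divisors of the Igusa compactification]{Boundary divisors and
Betti numbers of the Igusa compactification of the moduli space of abelian
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Igusa, or central cone, compactification of $\ab$ has
$\exp(\Theta(g^2\log g))$ boundary divisors, and that the same estimate holds
for the number of its strata and for its Betti number in any fixed positive
even codegree. In particular its homology in close to top degree and its
intersection cohomology do not stabilize. This decides the last of the three
classical toroidal compactifications: only the perfect cone compactification
has stable homology in close to top degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ab$ be the moduli space of principally polarized abelian varieties of
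dimension $g$ over $\CC$. All homology and cohomology groups will have rational
coefficients. By a theorem of Borel \cite{borel}, the group $H^k(\ab)$ does not
depend on $g$ once $g>k$, and Charney and Lee \cite{chle} proved the same for
the Satake compactification $\Sat$. The problem of whether toroidal
compactifications behave similarly was raised in \cite[\S6]{grsurvey}. There
are three classical toroidal compactifications: the perfect cone
compactification $\Perf$, the second Voronoi compactification $\Vor$, and the
central cone compactification $\Centr$.

The first two were treated by Grushevsky, Hulek and Tommasi \cite{ght1}. They
showed that $H_{\topd-k}(\Perf)$ is independent of $g$ for $g>k$, where
$\topd=g(g+1)$ is the real dimension and $k$ is called the {\em codegree}. They
also observed that this fails for $\Vor$, whose number of boundary divisors is
unbounded \cite[\S7]{ght1}.

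In this paper we settle the third case. The compactification $\Centr$ was
introduced by Igusa \cite{igusa} as the normalized blow-up of the Satake
compactification along its boundary. It coincides with $\Perf$ for $g\le 4$
(see \cite{ghsurvey}), so that its boundary is irreducible in this range. Much
less is known in high genus. Alexeev and Brunyate \cite{albr} proved that for
$g\ge9$ the Torelli map does not extend to a morphism
$\overline{\mathcal M}_g\to\Centr$, but to our knowledge it was not known
whether the number of boundary divisors of $\Centr$ is bounded. Our main result
determines the order of growth of its logarithm.

\begin{thm}\label{thm:main}
Let $\rho_g$ be the number of irreducible boundary divisors of $\Centr$, and
let $n_g$ be the number of its toroidal strata. Then, as $g\to\infty$,
$$
  g^{(a-o(1))g^2}\le\rho_g\le n_g\le g^{(b+o(1))g^2},
$$
where $a=\frac18$ and $b=\frac94$.
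\end{thm}

From this we deduce that stabilization fails in every positive even codegree.

\begin{thm}\label{thm:betti}
With $a$ and $b$ as above, the following statements hold.
\begin{itemize}
\item[(i)] For $g\ge3$ one has
$\dim H_{\topd-2}(\Centr)=\dim IH^2(\Centr)=\rho_g+1$.
\item[(ii)] For every fixed $k\ge1$, as $g\to\infty$,
$$
  g^{(a-o(1))g^2}\le\dim H_{\topd-2k}(\Centr)\le g^{(b+o(1))g^2}.
$$
\item[(iii)] For $g\ge3$ and $0<2k<\topd$ one has
$\dim IH^{2k}(\Centr)\ge\rho_g+1$.
\end{itemize}
\end{thm}

The proofs of these two theorems use only published results. The constants $a$
and $b$ depend on an estimate for tensor products of Euclidean lattices, which
can be sharpened by using Bost's conjecture on semistability of tensor
products. This conjecture is proved in a recent preprint of Chen and Yuan
\cite{chyu}, and their theorem gives the following refinement.

\begin{thm}\label{thm:refined}
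Granting the theorem of Chen and Yuan (Theorem~\ref{thm:cy} below),
Theorems~\ref{thm:main} and~\ref{thm:betti} hold with $a=\frac12$ and
$b=\frac74$. Moreover, for every fixed $\varepsilon>0$ at least
$g^{(1/2-o(1))g^2}$ boundary divisors of $\Centr$ are mapped into
$\Sat[\lfloor\varepsilon g\rfloor]\subset\Sat$.
\end{thm}

We do not determine whether $\log\rho_g/(g^2\log g)$ converges. We also note
that $\Centr$ is singular, and that our results do not decide whether its
ordinary cohomology stabilizes in {\em low} degree.

The boundary divisors of $\Centr$ correspond to the $\GL(g,\ZZ)$-orbits of
facets of the convex hull of all positive definite even quadratic forms. We do
not construct these facets. Instead we show that a random real form of
determinant $(\sqrt g/18)^g$ lies outside the convex hull, while a single orbit
of facets cuts off only a very small proportion of the typical such forms.
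B\'ar\'any and P\'or \cite{bapo} used this general strategy to find
$0/1$-polytopes with many facets. The difficulty in our setting is that nothing
is known about the facets, so that the second estimate has to hold for every
valid linear inequality, however degenerate. We obtain it from the canonical
filtration of a lattice and the reverse Minkowski theorem of Regev and
Stephens-Davidowitz \cite{resd}. The closest earlier counting results that we
know concern the maximal cones of the perfect cone decomposition: Bacher
\cite{bacher} gave lower and upper bounds for their number, and van Woerden
\cite{woerden} improved the upper bound to $e^{O(g^2\log g)}$.

\subsection*{The structure of the paper}
In Section~\ref{sec:fan} we recall the central cone decomposition. In
Section~\ref{sec:round} we show how to approximate real forms by even ones.
This is the technical tool behind both bounds in Theorem~\ref{thm:main}. The
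upper bound is proved in Section~\ref{sec:upper}, and the lower bound in
Section~\ref{sec:lower}. In Section~\ref{sec:betti} we pass from cones to
homology and prove Theorem~\ref{thm:betti}. Section~\ref{sec:examples} contains
two examples.

\section{The central cone decomposition}\label{sec:fan}

In this section we fix the notation, and explain how a central cone can be
encoded by a single integral form. Throughout we write $N:=g(g+1)/2$. We denote
by $\Omega_g$ the cone of positive definite real symmetric $g\times g$
matrices, and by $\Omega_g^\rc$ the cone of positive semidefinite ones whose
image is defined over $\QQ$.

Symmetric matrices will play two dual roles. The letters $B,E,Q,S$ denote
quadratic forms on $\RR^g$, with $B(u,v)={}^tuBv$ and $B[v]=B(v,v)$. The letter
$Y$ denotes an element of $\Sym^2\RR^g$, on which $\gamma\in\GL(g,\ZZ)$ acts by
$\gamma\cdot Y=\gamma Y\,{}^t\gamma$. The pairing between the two is $\tr(BY)$.
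We write $B\le B'$ if $B'-B$ is positive semidefinite, and $B<B'$ if it is
positive definite. A form on a lattice is {\em even} if its values $B[v]$ on
the lattice lie in $2\ZZ$.

\begin{df}
Let $\calE_g$ be the set of positive definite even forms on $\ZZ^g$. For
$Y\in\Omega_g^\rc$ and $E\in\calE_g$ we set
$$
 \varphi(Y):=\min_{E'\in\calE_g}\tr(E'Y),\qquad
 \sigma(E):=\{Y\in\Omega_g^\rc\mid\tr(EY)=\varphi(Y)\}.
$$
If $Y\in\sigma(E)$, we call $E$ a {\em minimizer} for $Y$. The {\em central
cone decomposition} $\Sigma_g$ consists of the cones $\sigma(E)$ and their
faces.
\end{df}

We call $\Lambda_Y:=\ZZ^g\cap\op{im}Y$ the {\em support} of $Y$. The number
$\tr(EY)$ depends only on the restriction of $E$ to $\Lambda_Y$, and every
positive definite even form on $\Lambda_Y$ extends to one on $\ZZ^g$. Hence the
minimum above is attained, and it can be computed on $\Lambda_Y$. In particular
$\Sigma_g$ restricts to $\Sigma_r$ on $\Omega_r^\rc\subset\Omega_g^\rc$.

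We will use the following standard facts, for which we refer to \cite{igusa},
\cite[\S8]{namikawa}, \cite{amrt} and the summary in \cite[\S1]{albr}. The
collection $\Sigma_g$ is a $\GL(g,\ZZ)$-invariant fan of rational polyhedral
cones with support $\Omega_g^\rc$, and it has finitely many orbits of cones.
The function $\varphi$ is invariant, and linear on each cone. The associated
toroidal compactification $\Centr$ is projective. It is the disjoint union of
strata $\beta_g(\sigma)$ of codimension $\dim\sigma$, one for each orbit of
cones. Thus $n_g$ is the number of orbits of cones, and $\rho_g$ is the number
of orbits of rays.

The {\em rank} of a cone is the maximal rank of its elements. The orbits of
cones of rank $r$ correspond bijectively to the $\GL(r,\ZZ)$-orbits of cones of
$\Sigma_r$ meeting $\Omega_r$, and their strata lie over $\ab[g-r]\subset\Sat$.

\begin{lm}\label{lm:encode}
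Let $\sigma\in\Sigma_g$ have rank $g$. Then there are $Y\in\Omega_g$ and
minimizers $E_1,\dots,E_n$ for $Y$, with $1\le n\le N$, such that
$S:=E_1+\dots+E_n$ satisfies
$$
  \sigma=\{Z\in\Omega_g^\rc\mid\tr(SZ)=n\varphi(Z)\}.
$$
\end{lm}
\begin{proof}
Choose $Y$ in the relative interior of $\sigma$. It is positive definite, so
only finitely many forms are minimizers near $Y$, and the maximal cones
containing $\sigma$ cover a neighborhood of $Y$. Their intersection is
$\sigma$. Indeed, if $Z$ lies in all of them, then $Y-\epsilon Z$ lies in one
of them for small $\epsilon>0$. As $\sigma$ is a face of that cone, the
equality $Y=(Y-\epsilon Z)+\epsilon Z$ forces $Z\in\sigma$.

Hence $\sigma$ is the intersection of the cones $\sigma(E)$, where $E$ runs
through $\calE(\sigma):=\{E\in\calE_g\mid\sigma\subset\sigma(E)\}$. Let
$E_1,\dots,E_n$ be a maximal linearly independent subset of $\calE(\sigma)$.
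Since $\tr(EY)=\varphi(Y)>0$ for all $E\in\calE(\sigma)$, every such $E$ is an
affine combination of the $E_i$. Therefore $\sigma=\bigcap_i\sigma(E_i)$. The
claim follows because $\tr(E_iZ)\ge\varphi(Z)$ for all $i$ and $Z$.
\end{proof}

For nonzero $Y\in\Omega_g^\rc$ there is a unique positive definite form on
$\op{im}Y$ such that $Y=\sum_je_j\,{}^te_j$ for every orthonormal basis
$(e_j)$. We denote it by $Y^{-1}$.

\begin{df}
Let $Y\in\Omega_g^\rc$ have rank $r\ge1$. Write $Y=MY_0\,{}^tM$, where the
columns of $M$ form a basis of $\Lambda_Y$. The {\em weight} of $Y$ is
$w(Y):=r(\det Y_0)^{1/r}$.
\end{df}

The weight is $\GL(g,\ZZ)$-invariant, and $Y_0^{-1}$ is the Gram matrix of the
form $Y^{-1}$ in the chosen basis.

\section{Sparse lattices and approximation by even forms}\label{sec:round}

By a {\em lattice} we mean a free abelian group of finite rank with a positive
definite real form, and $\det L$ is the determinant of a Gram matrix. The
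quotient by a primitive sublattice carries the form obtained by orthogonal
projection, so that determinants are multiplicative. For $L\ne0$ we set
$\mu(L):=(\det L)^{1/\rank L}$.

\begin{df}
A lattice $L$ is {\em semistable} if $\mu(K)\ge\mu(L)$ for all nonzero
sublattices $K\subset L$. We call $L$ {\em sparse} if $\mu(K)\ge1$ for all
such $K$.
\end{df}

Integral lattices are sparse. A lattice with a filtration by primitive
sublattices $L_i$ whose quotients $L_i/L_{i-1}$ are sparse is itself sparse.
Indeed, for a sublattice $K$ the maps
$(K\cap L_i)/(K\cap L_{i-1})\to L_i/L_{i-1}$ are injective and do not increase
lengths. By the work of Stuhler \cite{stuhler} and Grayson \cite{grayson},
every lattice has a {\em canonical filtration}
$0=L_0\subset\dots\subset L_\ell=L$ by primitive sublattices, for which the
quotients are semistable and $\mu(L_i/L_{i-1})$ is strictly increasing in $i$.

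We will also need the following classical consequence of Minkowski's theorem.

\begin{lm}\label{lm:flag}
Every lattice $L$ of rank $n$ has a flag of primitive sublattices
$0=L_0\subset\dots\subset L_n=L$, with $\rank L_j=j$, whose determinants $d_j$
(where $d_0=1$) satisfy $d_{j-1}\le j\,d_j^{(j-1)/j}$.
\end{lm}
\begin{proof}
Suppose that $L_j$ has been chosen. By Minkowski's theorem its dual contains a
primitive vector $\xi$ with $|\xi|^2\le j\,d_j^{-1/j}$. The sublattice
$L_{j-1}:=\ker\xi$ has determinant $d_j|\xi|^2$.
\end{proof}

For $x>0$ let $\vartheta_L(x):=\sum_{v\in L}e^{-\pi x|v|^2}$. We now state the
two deeper results on lattices that we will use. The second is needed only for
Theorem~\ref{thm:refined}.

\begin{thm}[Regev and Stephens-Davidowitz \cite{resd}]\label{thm:rm}
There is an absolute constant $c_0\ge3$ such that every sparse lattice $L$ of
rank at most $n$ satisfies $\vartheta_L(c_0\log^2(2n))\le\frac32$.
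\end{thm}

\begin{thm}[Chen and Yuan \cite{chyu}]\label{thm:cy}
The tensor product of two semistable lattices is semistable.
\end{thm}

\begin{prop}\label{prop:theta}
For $\eta=1$ there are numbers $\theta=\theta(g)\ge1$ with
$\theta=g^{\eta+o(1)}$ such that
$$
  \vartheta_{L\otimes L'}(\theta)\le\tfrac32
$$
for all sparse lattices $L,L'$ of rank at most $g$. Granting
Theorem~\ref{thm:cy}, the same holds for $\eta=0$.
\end{prop}
\begin{proof}
For $\eta=1$ we filter one factor by a flag, as in the estimate of Bost and
K\"unnemann \cite{boku} for slopes of tensor products. Let $(b_j)$ be a basis
of $L$ adapted to the flag of Lemma~\ref{lm:flag}, and let $(b_j^*)$ be its
Gram--Schmidt orthogonalization. Then
$|b_j^*|^2=d_j/d_{j-1}\ge d_j^{1/j}/j\ge1/g$. An element of $L\otimes L'$ can
be written uniquely as
$$
  \sum_jb_j\otimes v_j=\sum_jb_j^*\otimes(v_j+z_j),\qquad v_j\in L',
$$
where $z_j\in L'_\RR$ depends only on the $v_i$ with $i>j$. By Poisson
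summation, $\sum_{v\in L'}e^{-\pi x|v+z|^2}\le\vartheta_{L'}(x)$ for every $z$.
Summing over $v_1$, then over $v_2$, and so on, we obtain
$\vartheta_{L\otimes L'}(\theta)\le\vartheta_{L'}(\theta/g)^g$. For $k\ge1$ one
has $\vartheta_{L'}(kx)-1\le(\vartheta_{L'}(x)-1)^k$. Thus for
$\theta:=c_0\,g\log^2(2g)\log_2(4g)$, Theorem~\ref{thm:rm} gives
$$
  \vartheta_{L\otimes L'}(\theta)\le\Big(1+\frac1{4g}\Big)^g<\frac32.
$$

For $\eta=0$, note that the canonical filtrations of $L$ and $L'$ induce a
filtration of $L\otimes L'$ with quotients
$(L_i/L_{i-1})\otimes(L'_j/L'_{j-1})$. These have $\mu\ge1$, and they are
semistable by Theorem~\ref{thm:cy}. Hence $L\otimes L'$ is sparse, and we may
take $\theta:=c_0\log^2(2g^2)$.
\end{proof}

From now on we fix $\eta\in\{0,1\}$ and $\theta$ as in
Proposition~\ref{prop:theta}, and we set
$$
  R:=4\sqrt{g\theta}=g^{(1+\eta)/2+o(1)}.
$$
The next lemma is proved by the Gaussian method of Banaszczyk \cite{ban}; see
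also \cite{mire}.

\begin{lm}\label{lm:round}
Let $L,L'$ be sparse lattices of rank at most $g$, and let $C$ be a real
bilinear form on $L_\RR\times L'_\RR$. Then there is a bilinear form $A$,
integer valued on $L\times L'$, such that $A-C$ has operator norm less
than $R$.
\end{lm}
\begin{proof}
We identify bilinear forms with elements of the Euclidean space
$L_\RR\otimes L'_\RR$. The integer valued forms constitute the dual lattice of
$L\otimes L'$. Let $f(C):=\sum_Ae^{-\pi|A-C|^2/\theta}$, the sum being taken
over this dual lattice. By Poisson summation there is a constant $\kappa>0$
such that
$$
 f(C)=\kappa\sum_{Z\in L\otimes L'}
 e^{-\pi\theta|Z|^2}e^{2\pi i\langle C,Z\rangle}.
$$
Proposition~\ref{prop:theta} shows that $\kappa/2\le f\le3\kappa/2$ everywhere.

Choose $A$ at random, with probability $e^{-\pi|A-C|^2/\theta}/f(C)$, and let
$X:=A-C$. For unit vectors $u,v$ and for $s>0$, Markov's inequality applied to
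$e^{2\pi sX(u,v)/\theta}$ gives, after completing the square,
$$
 \op{Prob}\big(X(u,v)\ge s\big)
 \le e^{-\pi s^2/\theta}\,\frac{f(C+s\,u\otimes v)}{f(C)}
 \le3e^{-\pi s^2/\theta}.
$$
The unit spheres of $L_\RR$ and $L'_\RR$ have $\frac14$-nets with at most $9^g$
points each, and the operator norm of $X$ is at most twice the maximum of
$X(u,v)$ over these nets. Taking $s=R/2$, we see that the norm is at least $R$
with probability at most $3\cdot81^ge^{-4\pi g}<1$.
\end{proof}

\begin{prop}\label{prop:even}
Let $\Lambda$ be a free abelian group of rank at most $g$.
\begin{itemize}
\item[(i)] Suppose that $(\Lambda,B)$ is sparse, and let $S$ be any real
quadratic form on $\Lambda$. Then there is a form $H$ with $0<H<4RB$ such that
$S+H$ is even.
\item[(ii)] Let $\Lambda'\subsetneq\Lambda$ be a primitive subgroup, and let
$W$ be a complement of $\Lambda'_\RR$ in $\Lambda_\RR$. Suppose that
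$(\Lambda/\Lambda',B'')$ is sparse, and regard $B''$ as a semidefinite form on
$\Lambda_\RR$. Then every positive definite even form $E'$ on $\Lambda'$
extends to a positive definite even form $\tilde E$ on $\Lambda$ such that
$\tilde E\le2R^2B''$ on $W$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Apply Lemma~\ref{lm:round} with $L=L'=(\Lambda,B)$ and $C=S/2+RB$. The form
$A+{}^tA$ is even, and $H:=A+{}^tA-S$ differs from $2RB$ by a form of operator
norm less than $2R$.

(ii) Write $\Lambda=\Lambda'\oplus\Lambda''$, so that
$W=\{v-xv\mid v\in\Lambda''_\RR\}$ for a linear map
$x\colon\Lambda''_\RR\to\Lambda'_\RR$. The lattices $(\Lambda',E')$ and
$(\Lambda'',B'')$ are sparse. Applying Lemma~\ref{lm:round} to the bilinear
form $E'(u,xv)$, we find a linear map $y\colon\Lambda''_\RR\to\Lambda'_\RR$
such that $E'(u,yv)$ is integer valued on $\Lambda'\times\Lambda''$ and
$E'[(y-x)v]\le R^2B''[v]$. By (i) there is a form $H$ on $\Lambda''$ with
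$0<H<4RB''$ such that $v\mapsto E'[yv]+H[v]$ is even. Then
$$
  \tilde E[u+v]:=E'[u+yv]+H[v]
$$
is positive definite and even, and it extends $E'$. Since $R\ge4$, we have
$\tilde E[v-xv]\le(R^2+4R)B''[v]\le2R^2B''[v]$.
\end{proof}

\section{An upper bound for the number of cones}\label{sec:upper}

By Lemma~\ref{lm:encode}, to bound $n_g$ it suffices to bound the determinant
of a sum of minimizers, and then to count integral forms of bounded
determinant.

\begin{prop}\label{prop:det}
Let $1\le r\le g$ and $Y\in\Omega_r$. Every convex combination $B$ of
minimizers for $Y$ satisfies $\det B\le(2R^2)^r$.
\end{prop}
\begin{proof}
Let $(\ZZ^r/\Lambda',B'')$ be the last quotient of the canonical filtration of
$(\ZZ^r,B)$, and let $m$ be the value of $\mu$ on it. Then
$m\ge(\det B)^{1/r}$, the form $B''/m$ defines a sparse lattice, and $B''\le B$
on $\RR^r$.

Let $W$ be the orthogonal complement of $\Lambda'_\RR$ with respect to
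$Y^{-1}$. Then $Y=Y'+Y''$, where $Y'$ and $Y''$ are positive semidefinite with
images $\Lambda'_\RR$ and $W$. Let $E$ be a minimizer for $Y$. By
Proposition~\ref{prop:even}(ii) there is $\tilde E\in\calE_r$ which agrees with
$E$ on $\Lambda'$ and satisfies $\tilde E\le2R^2B''/m$ on $W$. As
$\tr(EY')=\tr(\tilde EY')$, the minimality of $E$ gives
$$
  \tr(EY'')\le\tr(\tilde EY'')\le\frac{2R^2}m\tr(B''Y'').
$$
The outer inequality is linear in $E$, so it also holds for $B$. Since
$0<\tr(B''Y'')\le\tr(BY'')$, we conclude that $m\le2R^2$.
\end{proof}

The term $n^{n^2/4}$ in the next estimate is familiar from the mass formula. We
include a direct proof, since we need uniformity in the determinant.

\begin{lm}\label{lm:classes}
For $\Delta\ge1$, the number of isometry classes of integral lattices of rank
$n$ and determinant at most $\Delta$ is at most
$n^{n^2/4+3n}\Delta^{(n+1)/2}$.
\end{lm}
\begin{proof}
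This is clear for $n=1$, so let $n\ge2$. Define $D_n:=\Delta$ and
$D_{j-1}:=nD_j^{(j-1)/j}$. Then $D_{j-1}\le nD_j$, and
$$
  D_j=\Delta^{j/n}\,n^{\,j\left(\frac1j+\dots+\frac1{n-1}\right)}
  \qquad(1\le j\le n).
$$
By Lemma~\ref{lm:flag}, each lattice to be counted has a flag with
$d_j\le D_j$.

Given $L_{j-1}$, write $L_j=L_{j-1}+\ZZ v$. The orthogonal projection $p$ of
$v$ to $(L_{j-1})_\RR$ lies in the dual of $L_{j-1}$, and it may be changed by
any element of $L_{j-1}$. This leaves $d_{j-1}$ choices for $p$. The integer
$|v|^2$ then satisfies $0<|v|^2-|p|^2\le D_j/d_{j-1}$. Thus there are at most
$D_j+d_{j-1}\le(n+1)D_j$ choices for $L_j$. As
$$
 \sum_{j=1}^{n-1}\sum_{i=j}^{n-1}\frac ji
 =\sum_{i=1}^{n-1}\frac{i+1}2=\frac{n^2+n-2}4,
$$
the total is at most $(n+1)^n\,n^{(n^2+n-2)/4}\,\Delta^{(n+1)/2}$, which
implies the claim.
\end{proof}

\begin{prop}\label{prop:upper}
We have $n_g\le g^{(7/4+\eta/2+o(1))g^2}$.
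\end{prop}
\begin{proof}
By Lemma~\ref{lm:encode} applied to $\Sigma_r$, an orbit of cones of rank
$r\ge1$ is determined by an integer $n\le N$ and the class of a form
$S\in\calE_r$. Here $S/n$ is a convex combination of minimizers for some
$Y\in\Omega_r$, so $\det S\le(2NR^2)^r$ by Proposition~\ref{prop:det}.
Lemma~\ref{lm:classes} now gives
$$
  n_g\le1+gN\,g^{g^2/4+3g}\,(2NR^2)^{g(g+1)/2}.
$$
It remains to note that $2NR^2=g^{3+\eta+o(1)}$.
\end{proof}

\section{Random lattices and the proof of the main theorem}\label{sec:lower}

We begin with an upper bound for $\varphi$ that holds on all of
$\Omega_g^\rc$. One cannot bound $\varphi(Y)$ in terms of $w(Y)$, as diagonal
matrices with entries of very different sizes show. We therefore first discard
a part of $Y$.

\begin{prop}\label{prop:phi}
For every nonzero $Y\in\Omega_g^\rc$ there is a nonzero $Y'\in\Omega_g^\rc$
such that
$$
  Y'\le Y\qquad\text{and}\qquad\varphi(Y)\le4R(1+\log g)\,w(Y').
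$$
\end{prop}
\begin{proof}
Let $0=\Lambda_0\subset\dots\subset\Lambda_\ell=\Lambda_Y$ be the canonical
filtration of $(\Lambda_Y,Y^{-1})$. Set $r_i:=\rank\Lambda_i$ and
$m_i:=\mu(\Lambda_i/\Lambda_{i-1})$, and let $W_i$ be the orthogonal complement
of $(\Lambda_{i-1})_\RR$ in $(\Lambda_i)_\RR$. Let $B$ be the form for which
the $W_i$ are mutually orthogonal and which equals $Y^{-1}/m_i$ on $W_i$. With
respect to $B$, each quotient $\Lambda_i/\Lambda_{i-1}$ is semistable of
determinant $1$. Hence $(\Lambda_Y,B)$ is sparse. By
Proposition~\ref{prop:even}(i) with $S=0$, there is a positive definite even
form $E<4RB$ on $\Lambda_Y$. Thus
$$
  \varphi(Y)\le4R\tr(BY)=4R\sum_{i=1}^\ell\frac{r_i-r_{i-1}}{m_i}.
$$
Let $Y_i$ be the sum of the $e\,{}^te$, where $e$ runs through a
$Y^{-1}$-orthonormal basis of $(\Lambda_i)_\RR$. Then $Y_i\le Y$, the support
of $Y_i$ is $\Lambda_i$, and $w(Y_i)=r_i/\mu(\Lambda_i,Y^{-1})\ge r_i/m_i$,
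because $m_1<\dots<m_i$. Therefore
$$
 \sum_i\frac{r_i-r_{i-1}}{m_i}\le\sum_i\frac{r_i-r_{i-1}}{r_i}\,w(Y_i)
 \le(1+\log g)\max_iw(Y_i),
$$
and we take for $Y'$ a $Y_i$ of maximal weight.
\end{proof}

Now let $h$ be a random point of $\SL(g,\RR)/\SL(g,\ZZ)$, distributed according
to the invariant probability measure. We set $L:=h\ZZ^g$ and $Q:={}^thh$. The
form $Q$ is defined up to $\SL(g,\ZZ)$, and the events considered below are
invariant under this group. We use two classical formulas, for which we refer
to Siegel \cite{siegel} and Rogers \cite{rogers}.
\begin{itemize}
\item[(S1)] For $r<g$ and a Borel set $K\subset\RR^{g\times r}$, the expected
number of $r$-tuples of linearly independent vectors of $L$ lying in $K$ is the
Lebesgue volume $\vol K$.
\item[(S2)] Normalize the Haar measure on $\SL(n,\RR)$ by assigning to a set
$K$ the Lebesgue volume of $\{sh\mid0<s\le1,\ h\in K\}$. Then
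$\SL(n,\RR)/\SL(n,\ZZ)$ has measure $\zeta(2)\cdots\zeta(n)/n$.
\end{itemize}

\begin{lm}\label{lm:orbit}
Let $Y\in\Omega_g^\rc$ have rank $r\ge1$, and let $\tau>0$. The probability
that $\tr(Q(\gamma\cdot Y))\le\tau w(Y)$ for some $\gamma\in\GL(g,\ZZ)$ is at
most $g\,(2\pi e\tau/g)^{gr/2}$.
\end{lm}
\begin{proof}
Write $Y=MY_0\,{}^tM$ as in the definition of $w(Y)$. If the event occurs, the
columns of $h\gamma M$ are linearly independent vectors of $L$, and this matrix
lies in the ellipsoid
$$
  K:=\{X\in\RR^{g\times r}\mid\tr(XY_0\,{}^tX)\le\tau w(Y)\}.
$$
A ball of radius $s$ in $\RR^n$ has volume at most $(2\pi es^2/n)^{n/2}$, so
$$
 \vol K\le(\det Y_0)^{-g/2}\Big(\frac{2\pi e\,\tau w(Y)}{gr}\Big)^{gr/2}
 =\Big(\frac{2\pi e\tau}g\Big)^{gr/2}.
$$
For $r<g$ we conclude by (S1). For $r=g$ the columns form a basis of $L$. Since
$K$ is star-shaped, unfolding and (S2) show that the expected number of
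positively oriented bases in $K$ is at most $g\vol(K\cap\{\det>0\})$. The
analogous bound holds for negatively oriented bases, and the two add up to
$g\vol K$.
\end{proof}

The following is a weak form of a computation of Thunder \cite{thunder}.

\begin{lm}\label{lm:sub}
There is an absolute constant $c_1$ such that, for $1\le r<g$ and $\tau>0$, the
probability that $L$ has a sublattice $K$ of rank $r$ with $\mu(K)\le\tau$ is
at most $(c_1\tau g^{r/g-1})^{gr/2}$.
\end{lm}
\begin{proof}
For $n\ge r$ let $\calF_n$ be the set of those $X\in\RR^{n\times r}$ for which
${}^tXX$ is positive definite, Minkowski reduced and of determinant at most
$1$. By (S1) the probability is at most $\tau^{gr/2}\vol\calF_g$.

Set $\omega_i:=\pi^{i/2}/\Gamma(i/2)$. By Wishart's formula, the map
$X\mapsto S={}^tXX$ takes Lebesgue measure to
$\omega_{n-r+1}\cdots\omega_n(\det S)^{(n-r-1)/2}dS$. Since the reduced forms
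constitute a cone, $\vol\calF_n$ is the product of
$\omega_{n-r+1}\cdots\omega_n/n$ and a number independent of $n$. By (S2) we
have $\vol\calF_r=2\zeta(2)\cdots\zeta(r)/r$, where the factor $2$ accounts for
$\pm X$. Hence
$$
 \vol\calF_g=\frac2g\,\zeta(2)\cdots\zeta(r)\,
 \frac{\omega_{g-r+1}\cdots\omega_g}{\omega_1\cdots\omega_r}.
$$
Stirling's formula gives $\log\omega_i=-\frac i2\log g+O(g)$ uniformly for
$1\le i\le g$. Thus $\vol\calF_g\le g^{-r(g-r)/2}e^{O(gr)}$, as required.
\end{proof}

\begin{prop}\label{prop:typical}
Let $t:=\sqrt g/18$. Then $\varphi(Q^{-1})>tg$ with probability tending to $1$
as $g\to\infty$.
\end{prop}
\begin{proof}
The map $h\mapsto{}^th^{-1}$ preserves the measure, so we may replace $Q^{-1}$
by $Q$. Suppose that $\tr(QE)\le tg$ for some $E\in\calE_g$, and let
$d:=\det E$. The inequality of arithmetic and geometric means gives
$d\le t^g$. We apply Lemma~\ref{lm:orbit} to the matrix $Y=E$, with
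$\tau=td^{-1/g}$. It shows that each class of forms of determinant $d$
contributes at most $g(2\pi et/g)^{g^2/2}d^{-g/2}$ to the probability. By
Lemma~\ref{lm:classes}, the sum of all contributions is at most
$$
 \sum_{d\le t^g}g^{g^2/4+3g+1}\,d^{1/2}\Big(\frac{2\pi et}g\Big)^{g^2/2}
 \le g^{3g+1}\,t^{3g/2}\Big(\frac{2\pi e}{18}\Big)^{g^2/2}.
$$
This tends to $0$ because $2\pi e<18$.
\end{proof}

\begin{prop}\label{prop:lower}
Fix $\alpha$ with $0<\alpha<1-\eta/2$. The number of orbits of rays of
$\Sigma_g$ of rank greater than $\alpha g$ is at least
$$
  g^{\left(\frac\alpha2\left(1-\frac\eta2\right)-o(1)\right)g^2}.
$$
\end{prop}
\begin{proof}
Choose a generator $Y_\nu$ of one ray in each orbit. Let $Y'_\nu\le Y_\nu$ be
given by Proposition~\ref{prop:phi}, and let $r_\nu$ be the rank of $Y'_\nu$.
Let $I$ be the set of those $\nu$ for which $r_\nu>\alpha g$. Since
$\rank Y_\nu\ge r_\nu$, it suffices to bound $\#I$ from below. With
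$t=\sqrt g/18$ as above, we set
$$
  \tau:=4R(1+\log g)/t=g^{\eta/2+o(1)}.
$$

Call $Q$ {\em typical} if $\varphi(Q^{-1})>tg$ and if all nonzero sublattices
$K\subset L$ of rank at most $\alpha g$ satisfy $\mu(K)>\tau$. Since
$c_1\tau g^{\alpha-1}\to0$, the sum of the bounds of Lemma~\ref{lm:sub} over
$1\le r\le\alpha g$ tends to $0$. Together with
Proposition~\ref{prop:typical}, this shows that for large $g$ the form $Q$ is
typical with probability at least $\frac12$.

Let $Q$ be typical. The matrix $Q^{-1}$ lies in a cone of $\Sigma_g$, so
$Q^{-1}=\sum_iZ_i$, where the $Z_i$ are nonzero and lie on rays of this cone.
As $\varphi$ is linear on the cone,
$$
  \sum_i\varphi(Z_i)=\varphi(Q^{-1})>tg=t\sum_i\tr(QZ_i).
$$
Hence $t\tr(Q(\gamma\cdot Y_\nu))<\varphi(Y_\nu)$ for some $\nu$ and some
$\gamma\in\GL(g,\ZZ)$. By the choice of $Y'_\nu$ this implies
\begin{equation}\label{eq:violate}
  \tr(Q(\gamma\cdot Y'_\nu))<\tau\,w(Y'_\nu).
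\end{equation}
On the other hand, let $K\subset L$ be the image under $h$ of the support of
$\gamma\cdot Y'_\nu$. By the inequality of arithmetic and geometric means, the
left hand side of \eqref{eq:violate} is at least $\mu(K)\,w(Y'_\nu)$. Thus
$\mu(K)<\tau$. Since $Q$ is typical and $K$ has rank $r_\nu$, it follows that
$\nu\in I$.

We have shown that every typical $Q$ satisfies \eqref{eq:violate} for some
$\nu\in I$ and some $\gamma$. For large $g$ we have $2\pi e\tau<g$, so
Lemma~\ref{lm:orbit} yields
$$
  \frac12\le\#I\cdot g\Big(\frac{2\pi e\tau}g\Big)^{\alpha g^2/2}.
$$
As $\tau/g=g^{-(1-\eta/2)+o(1)}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ tend to $1-\eta/2$ in Proposition~\ref{prop:lower}. Together with
Proposition~\ref{prop:upper}, this gives the stated inequalities with
\begin{equation}\label{eq:constants}
  a=\frac12\Big(1-\frac\eta2\Big)^2,\qquad b=\frac74+\frac\eta2.
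\end{equation}
For $\eta=1$ these values are $\frac18$ and $\frac94$.
\end{proof}

\section{Product maps and Betti numbers}\label{sec:betti}

We now turn to homology, and denote Borel--Moore homology by $\bar H_\bullet$.
Let $U_g\subset\Centr$ be the open union of the strata of codimension at most
one. It is a finite quotient of a smooth variety, so that
$\bar H_{\topd-k}(U_g)\cong H^k(U_g)$. Its complement has codimension at least
two, and hence $H_{\topd-2}(\Centr)\cong H^2(U_g)$. We write $\lambda$ for the
first Chern class of the Hodge bundle, which extends to $\Centr$.

\begin{lm}\label{lm:h2}
For all $g\ge1$ the classes of the boundary divisors are linearly independent
in $H_{\topd-2}(\Centr)\cong H^2(U_g)$. For $g\ge3$ they form a basis together
with $\lambda$.
\end{lm}
\begin{proof}
By Poincar\'e duality on $\ab$, the localization sequence reads
$$
 H^1(\ab)\to H_{\topd-2}(\Centr\setminus\ab)\to H_{\topd-2}(\Centr)\to
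 H^2(\ab).
$$
The first group vanishes, since $\Sp(2g,\ZZ)$ has finite abelianization. The
boundary divisors form a basis of the second. For $g\ge3$ the last group has
basis $\lambda$, by Borel's theorem.
\end{proof}

\begin{prop}\label{prop:product}
Let $1\le m<g$ and $1\le k\le\binom m2+1$. Then
$$
  \dim H_{\topd-2k}(\Centr)\ge\rho_{g-m}.
$$
\end{prop}
\begin{proof}
Let $n:=g-m$. The product map $\ab[n]\times\ab[m]\to\ab$ extends to a morphism
$p\colon U_n\times\ab[m]\to U_g$ which takes $\beta_n(\sigma)\times\ab[m]$ into
$\beta_g(\sigma)$. This is seen from the local description of product maps in
\cite[\S4]{ght2}. Near a cusp of rank $r\le n$, both compactifications are
obtained by applying the torus embedding defined by $\Sigma_r$ to the
exponentials of the upper left $r\times r$ block of the period matrix, and
forming a direct sum of period matrices does not change this block.

Let $D_\nu\subset\Centr$ be the $\rho_n$ boundary divisors given by the rays of
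rank at most $n$, and let $D'_\nu$ be the corresponding divisors of $U_n$. On
$U_g$ the divisor $D_\nu$ is $\QQ$-Cartier, and its preimage under $p$ is
$D'_\nu\times\ab[m]$. Thus $p^*[D_\nu]=e_\nu[D'_\nu]\otimes1$ with $e_\nu>0$.
As $H^1(\ab[m])=0$, we also have $p^*\lambda=\xi\otimes1+1\otimes\lambda$ for
some $\xi\in H^2(U_n)$. The K\"unneth component of $p^*(\lambda^{k-1}[D_\nu])$
in $H^2(U_n)\otimes H^{2k-2}(\ab[m])$ is therefore
$$
  e_\nu\,[D'_\nu]\otimes\lambda^{k-1}.
$$
By van der Geer's description of the tautological ring (\cite{vdg}; see
\cite[\S3]{hutosurvey} for the statement in cohomology), $\lambda^j$ is nonzero
in $H^{2j}(\ab[m])$ for $j\le\binom m2$. By Lemma~\ref{lm:h2} the components
above are thus linearly independent. Hence so are the classes
$\lambda^{k-1}\cap[D_\nu]\in H_{\topd-2k}(\Centr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Lemma~\ref{lm:h2} gives the statement on homology in (i). Let $Z$ be the union
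of the strata of codimension at least three. Cones of dimension at most two are
simplicial, so $\Centr\setminus Z$ is a rational homology manifold. Removing a
closed subvariety of codimension at least three changes neither $IH^2$ nor
$\bar H_{\topd-2}$. Thus
$$
  IH^2(\Centr)\cong H^2(\Centr\setminus Z)\cong H_{\topd-2}(\Centr),
$$
which completes the proof of (i). As $\Centr$ is projective, (iii) follows from
(i) and the hard Lefschetz theorem for intersection cohomology \cite{bbd}.

The lower bound in (ii) follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:product} with $m=k$. For the upper bound, recall that for
$\sigma$ of rank $r$ the stratum $\beta_g(\sigma)$ is a finite quotient of a
torus bundle over the $r$-th fiber power of the universal family over
$\ab[g-r]$. In particular it satisfies Poincar\'e duality, and the localization
sequences give
$$
 \dim H_{\topd-2k}(\Centr)\le
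 \sum_{\dim\sigma\le k}\dim H^{2k-2\dim\sigma}(\beta_g(\sigma)),
$$
where the sum runs over orbits of cones.

By \cite[Thm.~8.1]{ght1} (see also \cite[\S1]{ght2}), in degrees less than
$g-r-1$ the cohomology of $\beta_g(\sigma)$ is the tensor product of the stable
cohomology of $\ab$ with the invariants of a finite group in a polynomial ring
on $\dim\sigma$ generators of degree two. Hence the terms with $g-r>2k+1$ are
bounded in terms of $k$. For the remaining terms we pass to level three. We
then have a fiber bundle over one of finitely many varieties depending only on
$k$, and each of these has the homotopy type of a finite complex. The fiber is
a principal bundle, under a torus of dimension at most $N$, over an abelian
variety of dimension $r(g-r)$. Its total Betti number is thus at most
$2^{N+2r(g-r)}$. For fixed $k$ the whole sum is therefore at most
$e^{O(g^2)}n_g$, and we conclude by Theorem~\ref{thm:main}.
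\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Granting Theorem~\ref{thm:cy}, we may take $\eta=0$. Then \eqref{eq:constants}
gives $a=\frac12$ and $b=\frac74$, and the proof of Theorem~\ref{thm:betti}
applies without change. A divisor given by a ray of rank $r$ is mapped into
$\Sat[g-r]$. The last assertion thus follows from
Proposition~\ref{prop:lower}, by taking $\alpha>1-\varepsilon$ and letting
$\alpha$ tend to $1$.
\end{proof}

\section{Examples}\label{sec:examples}

Our estimates are asymptotic. The first example shows that the boundary of
$\Centr$ becomes reducible immediately after the range $g\le4$.

\begin{exa}
We claim that $\rho_g\ge2$ for all $g\ge5$. It suffices to find a ray of rank
greater than one in $\Sigma_5$. Suppose that there is none. Let $B$ be a
perfect form of rank $5$ and minimum $2$, and let $Y$ be the sum of the
$v\,{}^tv$ over its minimal vectors $v$. In a cone containing $Y$ we can write
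$Y=\sum_ic_iu_i\,{}^tu_i$, with $c_i>0$ and with primitive vectors $u_i$. Then
$$
  \varphi(Y)=2\sum_ic_i\le\tr(BY).
$$
A minimizer for $Y$ therefore takes the value $2$ on all minimal vectors of
$B$, and it equals $B$ by perfection. Thus $B$ is even. But the perfect lattice
$A_5^{+3}$ of Korkine and Zolotareff, scaled to minimum $2$, has determinant
$162/32$, which is a contradiction.
\end{exa}

The second example explains why the second factor in
Proposition~\ref{prop:product} was left uncompactified.

\begin{exa}
A collection of fans is called {\em additive} in \cite{ght2} if direct sums of
its cones are again cones of the collection. Although $\{\Sigma_g\}$ is listed
there as additive, it is not. Let $E\in\calE_g$ be unimodular. For all
$E'\in\calE_g$ we have $\tr(E'E^{-1})\ge g(\det E')^{1/g}\ge g$, with equality
throughout only for $E'=E$. Hence $E^{-1}$ is an interior point of the maximal
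cone $\sigma(E)$. For $E=E_8\oplus E_8$ this point also lies in
$\sigma(E_8)\oplus\sigma(E_8)$. This cone has dimension $72<136$, and so it
does not belong to $\Sigma_{16}$.
\end{exa}

\end{document}
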